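\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}[subsection]
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title{Neofields with property D exist in all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic neofield has property D if, for some generator $x$, the quotients $(1+x^{t+1})/(1+x^t)$ are pairwise distinct. Keedwell introduced this property in the 1960s to construct orthogonal Latin squares, and it is conjectured that such neofields exist in every order other than $2$ and $6$. We prove the conjecture for all sufficiently large orders. Addition may be required to be commutative or to be noncommutative, and the same condition may be imposed on $(1+x^{t+j})/(1+x^t)$ for any fixed number of shifts $j$ at once. We also show that there are $q^{(1/2+o(1))q}$ commutative examples of order $q$.
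\end{abstract}

\section{Introduction}

\subsection{Background and main results}

A \emph{neofield} is a set $N$ with two operations such that $(N,+)$ is a loop with neutral element $0$, the nonzero elements form a multiplicative group, $0a=a0=0$ for all $a$, and both distributive laws hold. We call $N$ \emph{cyclic} if its multiplicative group is cyclic, and \emph{commutative} if its addition is commutative. Neofields were introduced by Paige \cite{Pai}. They are closely tied to complete mappings and orthomorphisms of groups, see \cite{HK}.

Let $N$ be a cyclic neofield of order $q$. We say that $N$ has \emph{property $\D_k$} if its multiplicative group has a generator $x$ such that, for each $j=1,\ldots,k$, the quotients
\[
\frac{1+x^{t+j}}{1+x^t}\qquad(t\in\IZ/(q-1)\IZ)
\]
are pairwise distinct. The quotient with zero denominator is read as $\infty$. A field of order $q$ has property $\D_{q-2}$.

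Property $\D_1$ is the \emph{property D} of Keedwell \cite{Kee66,Kee67}, who showed that it yields a pair of orthogonal Latin squares of order $q$. His survey \cite{Kee00} describes applications of these neofields, which include balanced tournament designs. It is a long-standing conjecture that neofields with property D exist in every order except $2$ and $6$. Besides prime powers, the conjecture is known for the orders up to $20$. This is recorded by Lacy in \cite{Lac14}, which also mentions a family of commutative examples of odd order. Lacy's thesis \cite{Lac15} reformulates Keedwell's existence criterion and shows that a sequence of half the length suffices in the commutative case. To our knowledge, existence in all large orders has remained open, even for $k=1$ and without any condition on commutativity. Our first main result settles this.

\begin{maintheorem}\label{main1}
For every positive integer $k$ there is a $q_0(k)$ such that, for each integer $q\geq q_0(k)$, there are both a commutative and a noncommutative cyclic neofield of order $q$ with property $\D_k$.
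\end{maintheorem}

In particular, the conjecture has at most finitely many counterexamples. We do not compute $q_0(1)$, and we do not settle the orders below it.

The proof produces many examples. In the commutative case, their number matches the trivial upper bound on the logarithmic scale.

\begin{maintheorem}\label{main2}
Fix $k$ and let $q\to\infty$. Up to isomorphism, the number of commutative cyclic neofields of order $q$ with property $\D_k$ is $q^{(1/2+o(1))q}$, and the number of noncommutative ones is at least $q^{(1/2-o(1))q}$.
\end{maintheorem}

The existence of any fixed number of mutually orthogonal Latin squares in all large orders is classical \cite{CES}. Theorem \ref{main1} shows that they can be obtained from a single addition table, in the same way as over a finite field.

\begin{maincorollary}\label{main3}
For $q\geq q_0(k)$ there is a commutative cyclic neofield of order $q$, with a generator $x$, such that the $k+1$ Latin squares $(a,b)\mapsto a+x^ib$, for $i=0,1,\ldots,k$, are mutually orthogonal.
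\end{maincorollary}

\subsection{Overview of this paper}

In Section \ref{sec2}, we translate the problem into the construction of a function $Z$ on a cyclic group, the analogue of a Zech logarithm. Both $Z(t)$ and $Z(t)-t$ must be injective, as must the differences $Z(t+j)-Z(t)$, and no value can be spared. The random Hall--Paige theorem of M\"uyesser and Pokrovskiy \cite{MP} deals with conditions of the first two kinds. The differences, however, link the values at different arguments.

Like \cite{MP}, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} in the distributive form due to Montgomery \cite{Mon}. The argument has three parts.
\begin{itemize}
\item In Section \ref{sec3}, we construct bounded configurations that exchange one used value or difference for another. Commutativity helps here, because it identifies the differences $d$ and $j-d$. Section \ref{sec4} assembles these configurations into an absorber.
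\item In Section \ref{sec5}, we define $Z$ almost everywhere using a theorem of Kahn \cite{Kah}. The required fractional matching comes from Brouwer's fixed point theorem, so the absorber need not be pseudorandom.
\item In Section \ref{sec6}, we complete $Z$ and deduce the main results.
\end{itemize}
Section \ref{sec7} lists some remaining questions.

\subsection{Notation and terminology}

Throughout, $k$ is fixed, $m=q-1$ is large, and $G=\IZ/m\IZ$. Distances in $G$ are cyclic distances. We put $\theta=0$ if $m$ is odd and $\theta=m/2$ if $m$ is even. The elements of $T=G\setminus\{\theta\}$ are called \emph{positions}. We set
\[
H=\{t\in\IZ:k<t<m/2-k\}\subseteq T,\qquad S_0=T\setminus(H\cup-H).
\]
The letter $j$ denotes an element of $\{1,\ldots,k\}$. Constants implied by $O(\cdot)$ depend only on $k$, unless a subscript indicates otherwise.

\section{Zech functions, slots and labels}\label{sec2}

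We begin with the standard description of cyclic neofields, see \cite{Pai,HK}.

\begin{lemma}\label{zech}
Let $Z:T\to G$ satisfy the following:
\begin{enumerate}
\item The maps $t\mapsto Z(t)$ and $t\mapsto Z(t)-t$ are bijections $T\to G\setminus\{0\}$.
\item For each $j$, the map $t\mapsto Z(t+j)-Z(t)$ is injective on $G\setminus\{\theta,\theta-j\}$.
\end{enumerate}
Adjoin $0$ to a cyclic group $\langle x\rangle$ of order $m$, let $0$ be neutral for addition, and put
\[
x^a+x^{a+\theta}=0,\qquad x^a+x^{a+t}=x^{a+Z(t)}\quad(t\in T).
\]
This defines a cyclic neofield with property $\D_k$. It is commutative if and only if $Z(-t)=Z(t)-t$ for all $t\in T$.
\end{lemma}

\begin{proof}
Distributivity is built into the definition. Since $x^{b-t}+x^b=x^{b+Z(t)-t}$, condition (1) says that each row and column of the addition table is a permutation. Condition (2) gives property $\D_k$, because the two omitted arguments give the quotients $\infty$ and $0$. The last assertion follows from $x^{a+t}+x^a=x^{a+t+Z(-t)}$.
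\end{proof}

A partial function $Z$ on $T$ is \emph{symmetric} if its domain is closed under negation and $Z(-t)=Z(t)-t$ on it. Positions in the domain are \emph{filled}. To \emph{fill} $t$ means to choose $Z(t)$, and thereby also $Z(-t)$.

\begin{definition}
For $d\in G$, put $[d]_0=d$ and $[d]_j=\{d,j-d\}$. We call $[d]_\tau$ a \emph{label of type $\tau$} with \emph{raw value} $d$, and we regard labels of different types as different. The sets of \emph{valid} labels are
\[
U_0=G\setminus\{0\},\qquad U_j=\{[d]_j:d\neq0,j\},\qquad U=U_0\cup\cdots\cup U_k.
\]
A \emph{slot of type $0$} is a set $\{t\}\subseteq T$. A \emph{slot of type $j$} is a set $\{t,t+j\}\subseteq T$, identified with its negative. A slot is \emph{complete} under a symmetric partial function $Z$ if its positions are filled. Its label is then $Z(t)$ or $[Z(t+j)-Z(t)]_j$, respectively. We call $Z$ \emph{proper} if the labels of its complete slots are valid and pairwise distinct.
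\end{definition}

The label of a slot of type $j$ is well defined, because
\[
Z(-t)-Z(-t-j)=j-\bigl(Z(t+j)-Z(t)\bigr).
\]
For a set $Y$ of labels, $Y_\tau$ denotes the set of its members of type $\tau$.

We call the slot $\{t,t+j\}$ \emph{fixed} if $2t=-j$, and the label $[d]_j$ \emph{fixed} if $2d=j$. A fixed slot has the form $\{t,-t\}\subseteq S_0$, and its label is necessarily $[-t]_j$. Thus, once $S_0$ is filled, the fixed slots carry exactly the fixed labels.

\begin{lemma}\label{proper}
For each type $\tau$, there are exactly $|U_\tau|$ slots of type $\tau$. A proper symmetric function defined on all of $T$ satisfies the hypotheses of Lemma \ref{zech}.
\end{lemma}

\begin{proof}
The count is clear for $\tau=0$. The involutions $t\mapsto-t-j$ of $G\setminus\{\theta,\theta-j\}$ and $d\mapsto j-d$ of $G\setminus\{0,j\}$ have equally many fixed points. Hence they have equally many orbits.

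Condition (1) follows from $Z(t)-t=Z(-t)$. Suppose that $t\neq t'$ give the same difference $d$ in condition (2). By properness they give the same slot, so $t'=-t-j$ and $d=j-d$. The label is then fixed, so the slot is fixed and $t=t'$, a contradiction.
\end{proof}

For $t\in H$, there are exactly two slots of each type that contain $t$ or $-t$, namely
\begin{equation}\label{twoslots}
\{t\},\ \{-t\}\qquad\text{and}\qquad\{t-j,t\},\ \{t,t+j\}\quad(j=1,\ldots,k).
\end{equation}

We call a type $\tau$ \emph{graded} if both $m$ and $\tau$ are even. A label of graded type has a well-defined parity. Two labels are \emph{equivalent} if they have the same type and, when that type is graded, the same parity. Equivalent labels have raw values that differ by an element of $2G$. Indeed, if $m$ is even and $j$ is odd, then every label of type $j$ has an even raw value, and the other cases are immediate.

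\begin{lemma}\label{seed}
There is a proper symmetric function $Z_0$ on $S_0$ with the following property. For every symmetric extension of $Z_0$ to $T$, proper or not, and every graded type $\tau$, the number of slots of type $\tau$ with an odd label is congruent modulo $2$ to the number of odd labels in $U_\tau$.
\end{lemma}

\begin{proof}
Suppose first that $m$ is even. By \eqref{twoslots}, the parity of the number of slots in question does not depend on the values on $H$. Changing the parity of $Z(0)$ changes it for $\tau=0$. For even $j$, changing the parity of $Z(\theta-j)$ changes it for $\tau=j$, because $\{\theta-j,\theta\}$ is not a slot, and does not change it for any graded $\tau<j$. We can therefore satisfy all the congruences by prescribing the parities of $Z(0),Z(\theta-2),Z(\theta-4),\ldots$ in this order.

Now let $m$ be arbitrary. Choose the values $Z(t)$, for $t\in S_0\cap[0,m/2)$, independently and uniformly, subject to any prescribed parities. The raw value of a non-fixed slot depends on one or two of these variables, with coefficients $\pm1$. Two different non-fixed slots of the same type depend on different sets of variables, except for $\{t\}$ and $\{-t\}$, whose labels differ by $t\neq0$. Each of the $O(1)$ possible violations of properness thus has probability $O(1/m)$.
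\end{proof}

We fix such a function $Z_0$ for the rest of the paper.

\section{Stars and gadgets}\label{sec3}

A \emph{star} consists of a \emph{centre} $t\in H\cup-H$ together with values $Z(t+i)$ for $|i|\leq k$, extended symmetrically. Its \emph{rim} consists of the positions $\pm(t+i)$ with $0<|i|\leq k$. The labels of the slots contained in the rim are its \emph{rim labels}. We describe a star by the values at its $2k+2$ \emph{ports}:
\[
w_0=Z(t),\qquad w_*=Z(t)-t,\qquad w_i=Z(t)-Z(t+i)\quad(0<|i|\leq k).
\]
The ports correspond to the slots \eqref{twoslots}, and we give them the types and labels of these slots. The ports $0$ and $*$ have type $0$ and raw values $w_0$ and $w_*$. The ports $-j$ and $j$ have type $j$ and raw values $w_{-j}$ and $-w_j$.

Any choice of port values with $w_0-w_*\in H\cup-H$ determines a star, through
\begin{equation}\label{rim}
\begin{gathered}
t=w_0-w_*,\qquad Z(t+i)=w_0-w_i,\qquad Z(-t-i)=w_*-w_i-i,\\
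Z(t+i')-Z(t+i)=w_i-w_{i'}.
\end{gathered}
\end{equation}
Thus the centre and each rim label is determined by a pair of ports, and no pair occurs twice. To \emph{shift} the star by $\delta$ is to add $\delta$ to all the $w$'s. This changes $Z(\pm t)$ and leaves the rim unchanged.

We shall place stars one after another, avoiding a set $X$ of \emph{occupied} labels and elements of $G$. We always assume that $X$ contains $S_0\cup\{\theta\}$ and the labels of $Z_0$, and that $|X|\leq cm$ for a sufficiently small $c=c(k)>0$. A label is \emph{new} if it is valid and not in $X$. In particular, new labels are not fixed.

A \emph{scheme} consists of at most $2k+4$ stars, each with a list of at most $40$ shifts. Each port value is either a constant or an expression $\pm s+\mathrm{const}$ in one of several parameters $s\in G$. We regard all constant ports as involving one common dummy parameter, and we require the following:
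\begin{itemize}
\item[(S1)] The ports of one star involve distinct parameters, and two stars have at most one parameter in common. This includes the dummy.
\item[(S2)] Ports involving the same genuine parameter run through the same label expressions as the shifts vary.
\item[(S3)] Under the listed shifts, the labels of constant ports are valid, not fixed, and in $X$.
\end{itemize}

\begin{lemma}\label{place}
The parameters of a scheme can be chosen so that the following hold:
\begin{enumerate}
\item The centres and their negatives are at distance more than $10k$ from each other and from the elements of $G$ in $X$.
\item The rim labels are new, pairwise distinct, and different from all port labels under the listed shifts.
\item The labels of non-constant ports under the listed shifts are new. Two of them are equal only if they are equal for all values of the parameters.
\end{enumerate}
\end{lemma}

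\begin{proof}
Choose the parameters independently and uniformly. By (S1) and \eqref{rim}, each centre, each raw rim value and each non-constant port value is uniformly distributed. So is the sum or difference of two centres. Hence the probability that (1) fails, or that one of the labels in question is not new, is $O(c+1/m)$.

An equality between two labels amounts to one of at most two affine equations with coefficients in $\{0,\pm1,\pm2\}$. Such an equation holds with probability at most $2/m$ unless it is an identity. It remains to exclude identities involving a rim label.

By (S1), different rim labels depend on different sets of genuine parameters. A rim label could be identical to a port label only if it comes from a constant port and a port with parameter $s$, and the port label involves $s$ too. By (S2), we may assume that this port label belongs to the same star, under one of its shifts. The constant port cannot be $0$ or $*$, since the rim label would have type $0$ and the other port would not. So the constant port is some $i=\pm j$. Let $d$ be its raw value under that shift.
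\begin{itemize}
\item If the other port is $0$, the identity is $Z(t+i)=Z(t)$, so $d=0$.
\item If the other port is $*$, the identity is $Z(-t-i)=Z(-t)$, so $d=j$.
\item If the other port is $i'$, equality of types forces $i=2i'$. The two raw values are non-constant and have sum $d$. Their labels are identical only if $d=|i'|$, so $2d=j$.
\end{itemize}
All three cases contradict (S3).
\end{proof}

A \emph{gadget} consists of $O(1)$ stars that satisfy Lemma \ref{place}(1), a set $F$ of new labels, and a list of \emph{states}, each of which assigns values to the centres. The rims do not depend on the state, and the rim labels are new, pairwise distinct and outside $F$. The gadget \emph{realizes} sets $B_1,\ldots,B_d\subseteq X$ of labels if, in its $i$-th state, the ports carry exactly the labels of $F\cup B_i$, each once. After placing a gadget, we add its positions, its rim labels and $F$ to $X$.

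\begin{lemma}\label{circuit}
The following gadgets exist.
\begin{enumerate}
\item A gadget realizing $\{[p]_\tau,[p']_\tau\}$ and $\{[p+\delta]_\tau,[p'+\delta]_\tau\}$, whenever $\delta\neq0$ and these are two-element sets of valid, non-fixed labels in $X$.
\item A \emph{closed circuit}. This has two states, both realizing $\emptyset$, which differ at every centre. The two states have the same set of values at the ports $0$, the same set of values at the ports $*$, and, for each $j$, the same set of raw values at the ports of type $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take stars numbered $0,\ldots,P-1$, where $P\in\{2k+3,2k+4\}$. In passing from the first state to the second, star $i$ is shifted by $(-1)^i\delta$. For $\sigma=0,\ldots,k$, join star $i$ to star $i+\sigma+1$, modulo $P$, by a \emph{wire} of type $\sigma$. Since $P\geq2k+3$, the wires form a simple graph.

Each wire has its own parameter $s$ and is attached to one port of type $\sigma$ at each end. We arrange that one raw value changes from $s$ to $s+\delta$ and the other from $s+\delta$ to $s$. The wire then accounts for the labels $[s]_\sigma$ and $[s+\delta]_\sigma$ in both states, and we put these into $F$. The wires are attached as follows.
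\begin{itemize}
\item Each star has one port of type $j$ whose raw value increases by $\delta$, and one whose raw value decreases by $\delta$. The wire from $i$ to $i+j+1$ uses the increasing port of $i$ and the decreasing port of $i+j+1$.
\item The wire of type $0$ from $i$ to $i+1$ uses the two ports $0$ if $i$ is even, and the two ports $*$ if $i$ is odd.
\end{itemize}
For $P=2k+4$, this attaches all the wires. With $\delta=1$, Lemma \ref{place} gives (2).

For (1) with $\tau=j$, take $P=2k+4$ and remove one wire of type $j$. Give its increasing port the constant raw value $p$, and its decreasing port the constant raw value $j-p'$. Their labels change from $[p]_j,[p']_j$ to $[p+\delta]_j,[p'+\delta]_j$.

For (1) with $\tau=0$, take $P=2k+3$ and omit the wire of type $0$ from $P-1$ to $0$. This leaves port $0$ of star $P-1$ and port $*$ of star $0$ unattached. Both increase by $\delta$, and we give them the constant values $p$ and $p'$.

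In both cases (S1)--(S3) hold, so Lemma \ref{place} applies.
\end{proof}

\begin{lemma}\label{selector}
Let $a_1,\ldots,a_d\in X$, with $1\leq d\leq40$, be distinct, valid, non-fixed and equivalent labels. There is a gadget, called a \emph{selector}, that realizes $\{a_1\},\ldots,\{a_d\}$.
\end{lemma}

\begin{proof}
We omit the type from the notation. First let $d=2$, and write $a_1=[p]$ and $a_2=[p+2\delta_0]$. Choose $\delta$ so that $[p+\delta]$, $[p+2\delta]$ and $[p+\delta+\delta_0]$ are distinct new labels. Only $O(|X|)$ values of $\delta$ fail. Add these three labels to $X$. Lemma \ref{circuit}(1), applied with the shifts $\delta$ and $\delta_0-\delta$, gives two gadgets realizing
\begin{align*}
\{[p],[p+\delta]\}&\quad\text{and}\quad\{[p+\delta],[p+2\delta]\},\\
\{[p+2\delta],[p+\delta+\delta_0]\}&\quad\text{and}\quad\{[p+\delta+\delta_0],[p+2\delta_0]\}.
\end{align*}
If both are in their first state, they use $a_1$ and the three chosen labels. If both are in their second state, they use $a_2$ and the same three labels. This settles the case $d=2$.

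In general, write $a_i=[p+2\delta_i]$. Place a single star with shifts $2\delta_1,\ldots,2\delta_d$. Give the constant raw value $p$ to port $0$ if the type is $0$, and to port $-j$ if the type is $j$. Give independent parameters to the other ports. By Lemma \ref{place}, each of the other ports runs through its own list $b_1,\ldots,b_d$ of distinct new labels, and these are equivalent.

For each such list and each $l<d$, place a selector for $b_l,b_{l+1}$. For any $i$, these $d-1$ selectors can be set to use each $b_l$ with $l\neq i$ exactly once. With the $i$-th shift of the star, every list is therefore used in full, together with $a_i$.
\end{proof}

\section{A reserve and an absorber}\label{sec4}

From now on, we fix constants $\rho,\gamma>0$ and an integer $L$ with
\[
1/m\ll1/L\ll\gamma\ll\rho\ll1/k.
\]
This means that each quantity is sufficiently small in terms of those to its right. Let $I\subseteq H$ be an interval of $\lfloor\gamma m\rfloor$ positions starting at $\lfloor m/4\rfloor$. Let $u_\tau$ be the number of slots of type $\tau$ that meet $\pm I$, so $u_0=2|I|$ and $u_j=|I|+j$.

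\begin{lemma}\label{reserve}
There is a set $R\subseteq U$ of $O(\rho m)$ labels, none of them used by $Z_0$, such that the following hold:
\begin{itemize}
\item[(R1)] For any at most $2k+2$ distinct pairs $(\tau_i,c_i)$ with $c_i\in G$, at least $\rho^{2k+2}m/2$ elements $z\in G$ satisfy $[z+c_i]_{\tau_i}\in R$ for all $i$.
\item[(R2)] For each $a\in G$, at least $\rho|I|/2$ positions $t\in I$ satisfy $a-t\in R_0$.
\item[(R3)] Each equivalence class contains at least $\rho m/10$ labels of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Include each valid label not used by $Z_0$ independently with probability $\rho$. In (R1), the labels $[z+c_i]_{\tau_i}$ are distinct and eligible for all but $O(1)$ values of $z$. So the expected count is at least $\rho^{2k+2}(m-O(1))$. The expected counts in (R2) and (R3) are at least $\rho|I|-O(1)$ and $\rho m/4-O(1)$.

Each label affects each count, and $|R|$, by $O(1)$. By the bounded differences inequality, each requirement fails with probability exponentially small in $m$. There are only $m^{O(1)}$ requirements.
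\end{proof}

We use the following result of Montgomery \cite{Mon}.

\begin{theorem}\label{template}
For every sufficiently large $n$, there is a bipartite graph of maximum degree at most $40$, with classes $V$ and $Y\cup W$, where $|V|=3n$ and $|Y|=|W|=2n$, that has the following property. For every $W'\subseteq W$ of size $n$, there is a perfect matching between $V$ and $Y\cup W'$.
\end{theorem}

Call $R'\subseteq R$ \emph{admissible} if $|R'_\tau|=u_\tau$ for every $\tau$, and $R'_\tau$ contains an even number of odd labels for every graded $\tau$. Admissible sets exist by (R3).

\begin{proposition}\label{absorber}
There are a collection of $O(\rho m)$ stars, including those of a closed circuit, and a set $F$ of $O(\rho m)$ valid labels with the following properties. Here $C$ is the set of the centres and their negatives, and $Z_1$ is the extension of $Z_0$ by the rims.
\begin{itemize}
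\item[(A1)] The elements of $C$ are at distance more than $10k$ from each other and from $S_0\cup\pm I$.
\item[(A2)] The function $Z_1$ is proper. The sets $F$, $R$ and the set of labels of $Z_1$ are pairwise disjoint.
\item[(A3)] For every admissible $R'$, the centres can be filled so that the slots meeting $C$ carry exactly the labels of $F\cup(R\setminus R')$, each once, with the closed circuit in its first state.
\end{itemize}
\end{proposition}

\begin{proof}
Start by adding $R$ and $\pm I$ to $X$, and place a closed circuit. We shall place $O(\rho m)$ further gadgets and choose $O(\rho m)$ further new labels. So $|X|\leq cm$ throughout, and (A1) and (A2) are automatic.

Let $Q\subseteq X$ be a large set of $n$ valid, non-fixed, equivalent labels, and let $0\leq h\leq n$. We claim that $O(n)$ selectors can jointly realize every $h$-element subset of $Q$. In the graph of Theorem \ref{template}, delete $h$ vertices of $W$ and identify $n$ of the remaining ones with $Q$. Identify the other $n-h$ vertices of $W$, and all of $Y$, with new labels equivalent to those in $Q$. For each $v\in V$, place a selector for its remaining neighbours. Given $Q'\subseteq Q$ of size $h$, let $W'$ consist of $Q'$ and the $n-h$ new labels in $W$. A perfect matching between $V$ and $Y\cup W'$ tells us how to set the selectors. They then use $Q'$ together with a set of labels that does not depend on $Q'$. This proves the claim.

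If $\tau$ is not graded, apply the claim with $Q=R_\tau$ and $h=|R_\tau|-u_\tau$.

Let $\tau$ be graded. Write $u=u_\tau$, and split $R_\tau$ into its even part $R^0$ and its odd part $R^1$. Place $u$ gadgets from Lemma \ref{circuit}(1), with $\delta=1$ and even $p,p'$, each on four new labels. Each of them uses either its two even labels or its two odd labels. Let $E^0$ and $E^1$ be the sets of all these even and odd labels. Apply the claim twice, with
\[
(Q,h)=(R^0\cup E^0,\ |R^0|+u)\qquad\text{and}\qquad(Q,h)=(R^1\cup E^1,\ |R^1|).
\]
Suppose that $R'_\tau$ has $2i$ odd labels. Let $i$ of the $u$ gadgets use their even labels, and the others their odd labels. The labels of $(R_\tau\setminus R')\cup E^0\cup E^1$ that remain to be used consist of
\[
|R^0|-(u-2i)+2(u-i)=|R^0|+u
\]
even labels and $|R^1|-2i+2i=|R^1|$ odd labels. The selectors can use exactly these.

Let $F$ consist of all port labels outside $R$ that occur in this construction. Then (A3) holds.
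\end{proof}

\section{Filling almost all positions}\label{sec5}

Call $t\in H$ \emph{free} if $t\notin\dom Z_1\cup C\cup I$. Let $A$ be the set of valid labels that are neither used by $Z_1$ nor in $F\cup R$. A slot is \emph{open} if it is not complete under $Z_1$ and meets neither $C$ nor $\pm I$.

By (A3), exactly $|F_\tau|+|R_\tau|-u_\tau$ slots of type $\tau$ meet $C$, and none of them meets $\pm I$. Lemma \ref{proper} therefore gives
\begin{equation}\label{count}
\text{the number of open slots of type $\tau$ is }|A_\tau|.
\end{equation}

Our aim is to fill almost all free positions using labels from $A$. A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges with total weight at most $1$ at each vertex. We use the following theorem of Kahn \cite{Kah}.

\begin{theorem}\label{kahn}
For every integer $r$ and every $\delta>0$, there is an $\alpha>0$ with the following property. Let $w$ be a fractional matching of a hypergraph whose edges have size at most $r$. Suppose that the edges containing any two given distinct vertices have total weight at most $\alpha$. Then there is a matching with at least $(1-\delta)\sum_ew(e)$ edges.
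\end{theorem}

Divide $H$ into consecutive intervals of length $L$, discard the remainder, and remove the last $k$ positions of each interval. The free positions in what is left of one interval form a \emph{block}, provided there are any. No slot meets two blocks, and only $O(m/L)$ free positions lie outside the blocks.

Put $\epsilon=\sqrt\rho$. For each $\tau$, we have $[d]_\tau\in A$ for all but $O(\epsilon^2m)$ elements $d\in G$. Given $f:A\to[1-\epsilon,1+\epsilon]$, extend $f$ by $0$ to all other labels. We fill each block at random, starting from $Z_1$ and proceeding in increasing order. At position $t$, we choose $Z(t)=z$ with probability proportional to the product of $f$ over the labels of the slots completed at this step. Repeated labels are allowed for the moment.

Let $g_\tau(d)=f([d]_\tau)-1$ if $[d]_\tau\in A$, and $g_\tau(d)=0$ otherwise. Let $\mu_\tau$ be the mean of $g_\tau$ on $G$, so $|\mu_\tau|\leq\epsilon$. The slots completed at one step have types $\tau_l$ and raw values $d_l$ of the form $\pm z+c_l$, where the $c_l$ are determined by the past. If all their labels lie in $A$, the product of their weights is $1+\sum_lg_{\tau_l}(d_l)+O(\epsilon^2)$. The normalizing constant is therefore
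\begin{equation}\label{normal}
m\Bigl(1+\sum_l\mu_{\tau_l}+O(\epsilon^2)\Bigr).
\end{equation}
Consequently, whatever the past, each value of $Z(t)$ has probability at most $2/m$, and the law of $Z(t)$ is within $O(\epsilon)$ of uniform in total variation.

\begin{lemma}\label{balance}
The function $f$ can be chosen so that, for every $a\in A$, the expected number $\lambda(a)$ of slots that receive the label $a$, over all blocks, is at most $1$.
\end{lemma}

\begin{proof}
Write $\lambda(a)=f(a)\Lambda_f(a)$. Then $\Lambda_f(a)$ is continuous in $f$. We first show that, uniformly in $f$,
\begin{equation}\label{second}
\Lambda_f(a)=1-\mu_\tau+O(\epsilon^2)\qquad(a\in A_\tau).
\end{equation}

Call $t$ \emph{regular} if $t-k,\ldots,t$ lie in one block and none of $t+1,\ldots,t+k$ lies in $\dom Z_1$. All but $O(\epsilon^2m)$ positions of $H$ are regular. Every position contributes $O(1/m)$ to $\Lambda_f(a)$, so the irregular ones contribute $O(\epsilon^2)$ in total.

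At a regular position, the completed slots have raw values
\[
z,\qquad z-t,\qquad z-Z(t-1),\ \ldots,\ z-Z(t-k).
\]
There are exactly two ways to choose one of these slots, with index $i$, and a raw value for it that gives the label $a$. For $\tau=0$ there are two slots, and for $\tau=j$ the non-fixed label $a$ has two raw values. Either choice determines $z$, and hence all the other $d_l$, in terms of the past. By \eqref{normal}, its contribution to $\Lambda_f(a)$ is
\[
\frac1m\Bigl(1-\mu_\tau+\sum_{l\neq i}\bigl(\mathbb{E}\,g_{\tau_l}(d_l)-\mu_{\tau_l}\bigr)+O(\epsilon^2)+O\Bigl(\sum_{l\neq i}\mathbb{P}([d_l]_{\tau_l}\notin A)\Bigr)\Bigr).
\]

Unless the slots $i$ and $l$ both have type $0$, the value $d_l$ involves one or two of $Z(t-1),\ldots,Z(t-k)$, with coefficients $\pm1$. Condition on everything chosen before the latest of them. Since $|g_{\tau_l}|\leq\epsilon$, the two bounds stated after \eqref{normal} give
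\[
\mathbb{E}\,g_{\tau_l}(d_l)=\mu_{\tau_l}+O(\epsilon^2),\qquad\mathbb{P}([d_l]_{\tau_l}\notin A)=O(\epsilon^2).
\]
If both slots have type $0$, then $d_l=a-t$ for one choice of $i$ and $d_l=a+t$ for the other. As $t$ runs over the regular positions, these values are distinct and cover all but $O(\epsilon^2m)$ elements of $G$. So the same estimates hold on average over $t$ and $i$. There are $m/2-O(\epsilon^2m)$ regular positions, and \eqref{second} follows.

Let $\overline\Lambda_{f,\tau}$ be the mean of $\Lambda_f$ on $A_\tau$, and define
\[
\Phi(f)(a)=\overline\Lambda_{f,\tau}/\Lambda_f(a)\qquad(a\in A_\tau).
\]
By \eqref{second}, $\Phi(f)(a)=1+O(\epsilon^2)$. As $\epsilon$ is small, $\Phi$ is a continuous map of the cube $[1-\epsilon,1+\epsilon]^A$ into itself. By Brouwer's theorem it has a fixed point $f$.

For this $f$, the function $\lambda$ is constant on each $A_\tau$. Its sum over $A_\tau$ is the number of slots of type $\tau$ completed by filling the blocks. These slots are open, so \eqref{count} gives $\lambda\leq1$.
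\end{proof}

We fix such an $f$.

\begin{lemma}\label{pairs}
The following hold:
\begin{enumerate}
\item A given block uses a given label with probability $O_L(1/m)$.
\item A given block uses some label twice with probability $O_L(1/m)$.
\item For distinct $a,b\in A$, the expected number of blocks that use both is $O_L(1/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At any step, a given label appears with conditional probability $O(1/m)$. This proves (1). It also proves (2) and (3) for labels that appear at different steps.

Consider a single step, at position $t$. Each label that appears has the form $[z+c']_\tau$, where $c'$ is one of
\begin{equation}\label{offsets}
0,\qquad-t,\qquad-Z(t-j),\qquad j-Z(t+j).
\end{equation}
By (A1), the positions of $\dom Z_1$ within distance $k$ of $t$ all lie on the same side of $t$.

For (2), the two labels of type $0$ differ because $t\neq0$. If two slots of type $j$ are completed, then $t+j\in\dom Z_1$, so $Z(t-j)$ was chosen at random. Their labels agree only if $Z(t+j)-Z(t-j)=j$ or $2z$ has a prescribed value. Both events have probability $O(1/m)$.

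For (3), the difference of the two relevant constants in \eqref{offsets} must take one of at most four values determined by $a$ and $b$. Given this, the two labels appear with probability $O(1/m)$. If the difference involves a randomly chosen value, then it has one of those four values with probability $O(1/m)$. Summing over $t$ gives $O(1/m)$.

Otherwise, up to sign and an additive term of size $O(1)$, the difference is one of
\[
t,\qquad Z_1(t'),\qquad Z_1(t')-t',\qquad Z_1(t')-Z_1(t''),
\]
where $t',t''$ are within distance $k$ of $t$ and $0<|t'-t''|<k$. Since $Z_1$ is proper, it takes one of the four values for only $O(1)$ positions $t$. The total is again $O(1/m)$.
\end{proof}

\begin{proposition}\label{bulk}
There are at least $m^{(1/2-O(\rho))m}$ proper symmetric extensions $Z_2$ of $Z_1$ that fill only free positions and their negatives, use only labels from $A$ in the newly completed slots, and leave only $O(m/L)$ free positions unfilled.
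\end{proposition}

\begin{proof}
Form a hypergraph whose vertices are the blocks and the labels in $A$. Each filling of a block with distinct labels from $A$ gives an edge, consisting of the block and these labels. We keep different fillings apart as parallel edges. Edges have size at most $1+(2k+2)L$, and a matching defines a proper extension of $Z_1$.

Let $w(e)$ be the probability of the filling $e$, and let $b\leq m/L$ be the number of blocks. By Lemmas \ref{balance} and \ref{pairs}, $w$ is a fractional matching of total weight $(1-o(1))b$. The weight on any pair of vertices is $O_L(1/m)$.

To count matchings, we use a standard sparsification. Retain each edge $e$ independently with probability $\sqrt m\,w(e)\leq2/\sqrt m$, and give retained edges the weight $1/\sqrt m$. By Chernoff's bound, with probability at least $1/2$, the total weight is $(1-o(1))b$, and no vertex or pair has weight exceeding its expectation by more than $m^{-1/5}$. In that event, rescale the weights, merge parallel edges, and apply Theorem \ref{kahn}. We obtain a retained matching that covers at least $(1-1/L)b$ blocks.

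Any matching of this size leaves $O(m/L)$ free positions unfilled, so it fills $m/2-O(\rho m)$ positions of $H$. It is therefore retained with probability at most
\[
m^{b/2}(2/m)^{m/2-O(\rho m)}=m^{-(1/2-O(\rho))m}.
\]
By the union bound, there are at least $m^{(1/2-O(\rho))m}$ such matchings.
\end{proof}

\section{Proofs of the main results}\label{sec6}

\begin{proposition}\label{finish}
For each $Z_2$ as in Proposition \ref{bulk}, there is a proper symmetric function on $T$ that agrees with $Z_2$ on all but $O(m/L)$ positions of $\dom Z_2$, extends $Z_1$, and has the closed circuit in its first state.
\end{proposition}

\begin{proof}
We modify and extend $Z=Z_2$ in four steps, keeping it proper. During Steps 2 and 3, we maintain the following condition:
\begin{itemize}
\item[(N)] There is no unfilled $t\in H\setminus C$ such that, for some $j$, both $t\pm j$ are filled and $Z(t+j)-Z(t-j)=j$.
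\end{itemize}

\emph{Step 1: establishing (N).} Erase the values at all free positions within distance $2k$ of a position of $H\setminus C$ that $Z_2$ leaves unfilled, and at their negatives. This affects $O(m/L)$ positions. By (A1), every unfilled position of $H\setminus C$ now lies in an interval of $2k+1$ unfilled positions. Hence (N) holds. By \eqref{count}, only $O(m/L)$ labels of $A$ are now unused.

\emph{Step 2: using the rest of $A$.} Treat the unused labels $a\in A$ one at a time. We choose $t\in I$ at distance more than $3k$ from the ends of $I$ and from all positions filled earlier in this step. This excludes $O(m/L)$ choices. Only $O(m/L)$ labels of $R$ are used during the step.

If $a$ has type $0$, choose $t$ by (R2) so that $a-t$ is an unused label of $R$. Put $Z(t)=a$.

If $a=[d]_j$, choose $t\notin\{-d,d-j\}$. Since $d\neq0,j$, the four elements $0,-t,d,d-t-j$ are distinct. By (R1), there is a $z$ for which
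\[
z,\qquad z-t,\qquad z+d,\qquad z+d-t-j
\]
are unused labels of $R_0$. Put $Z(t)=z$ and $Z(t+j)=z+d$. This could violate (N) only at the midpoint of $t$ and $t+j$, and only if $2d=j$. That is impossible, since $a$ is not fixed.

\emph{Step 3: filling the rest of $H\setminus C$.} There remain $O(\gamma m)$ such positions, and we fill them one at a time. The labels that appear when we set $Z(t)=z$ have the form $[z+c']_\tau$, with $c'$ as in \eqref{offsets}. By (N), the pairs $(\tau,c')$ are distinct. So by (R1), at least $\rho^{2k+2}m/2$ values of $z$ put all these labels in $R$.

We exclude $O(\gamma m)$ values to avoid labels that are already used. We exclude $O(1)$ further values to make the labels pairwise distinct and to preserve (N). Since $\gamma\ll\rho$, a suitable $z$ remains.

\emph{Step 4: filling the centres.} All slots not meeting $C$ are now complete. Their labels are those of $Z_1$, all of $A$, and some set $R'\subseteq R$. By \eqref{count}, we have $|R'_\tau|=u_\tau$ for every $\tau$.

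To check the parity condition, take any admissible $R''$ and temporarily fill the centres according to (A3) for $R''$. This gives a symmetric extension of $Z_0$ to $T$ whose multiset of labels is $U+R'-R''$. By Lemma \ref{seed}, for each graded $\tau$, the numbers of odd labels in $R'_\tau$ and $R''_\tau$ have the same parity. Hence $R'$ is admissible.

Now fill the centres according to (A3) for $R'$. Every valid label is then used exactly once.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
A given function on $T$ arises in Proposition \ref{finish} from at most $2^mm^{O(m/L)}$ functions $Z_2$. So we obtain at least $m^{(1/2-O(\rho))m}$ proper symmetric functions $Z$ on $T$. By Lemmas \ref{zech} and \ref{proper}, each gives a commutative cyclic neofield of order $q$ with property $\D_k$.

Given such a $Z$, define $Z'$ by giving each centre $t$ of the closed circuit its value in the second state, while leaving $Z(-t)$ unchanged. By Lemma \ref{circuit}(2), this only permutes the values $Z(t)$, the values $Z(t)-t$ and, for each $j$, the differences $Z(t+j)-Z(t)$. Thus $Z'$ also satisfies the hypotheses of Lemma \ref{zech}. It is not symmetric, so its neofield is noncommutative. The map $Z\mapsto Z'$ is injective.

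A neofield together with a generator determines its function $Z$. Each isomorphism class therefore accounts for at most $m$ functions. Since $\rho$ may be taken arbitrarily small, this proves both lower bounds in Theorem \ref{main2}, and with them Theorem \ref{main1}.

Finally, a commutative cyclic neofield is determined by the elements $1+x^t$ with $0\leq t\leq m/2$. So there are at most $q^{q/2+1}$ of them up to isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
We follow Keedwell's argument for two squares. It suffices to show that, for each $j$, the map $(a,b)\mapsto(a+b,a+x^jb)$ is a bijection of $N^2$. This map commutes with multiplication by nonzero elements, and only $(0,0)$ is sent to $(0,0)$. We must therefore check that the images of $(1,0)$, $(0,1)$ and the pairs $(1,x^t)$ have distinct coordinate ratios. These ratios are
\[
1,\qquad x^j,\qquad\frac{1+x^{t+j}}{1+x^t}.
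\]
The quotients are pairwise distinct by property $\D_k$. By cancellation in the additive loop, $1+x^{t+j}$ equals neither $1+x^t$ nor $x^j+x^{t+j}$. Hence no quotient equals $1$ or $x^j$.
\end{proof}

\section{Concluding remarks}\label{sec7}

Our argument uses asymptotic results and says nothing about small orders. The following part of the original conjecture therefore remains open.

\begin{question}
Is there a neofield with property D of every order $q$ with $20<q<q_0(1)$?
\end{question}

Let $k(q)$ be the largest $k$ for which some cyclic neofield of order $q>6$ has property $\D_k$, with $k(q)=0$ if there is none. Theorem \ref{main1} says that $k(q)\to\infty$. For prime powers we have $k(q)=q-2$. This cannot hold for all large $q$: the proof of Corollary \ref{main3} would give a projective plane of every large order, contrary to the Bruck--Ryser theorem.

\begin{question}
How fast does $k(q)$ grow along orders that are not prime powers?
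\end{question}

Our noncommutative examples differ from commutative ones in a bounded number of values of $Z$. We expect that there are many more.

\begin{question}
For fixed $k$, is the total number of cyclic neofields of order $q$ with property $\D_k$ equal to $q^{(1+o(1))q}$?
\end{question}

\end{document}
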